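\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\val}{\operatorname{val}}

\title[$\cC^1$ classification and $\cC^k$ rigidity of plane curves]{The $\cC^1$ classification of complex plane curves and their $\cC^k$ rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H20, 32S15, 32S05, 58K40}
\keywords{Plane curve, differentiable equivalence, Puiseux roots, moduli, equisingularity, differential values}

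\begin{document}

\begin{abstract}
We classify the germs of reduced complex plane curves up to real diffeomorphisms of class $\cC^1$, and we compute the number of moduli from the resolution graph. For branches, this classification agrees with the topological one exactly when there are at most two Puiseux pairs. We also give an explicit order of differentiability that forces analytic equivalence up to conjugation, and we prove that it is optimal in the equisingularity class of every curve $y^n=x^m$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $C$ and $C'$ be germs of reduced complex analytic curves in $(\CC^2,\mathbf 0)$, and let $k\geq 1$ be an integer. The curves are {\em $\cC^k$-equivalent} when some germ of real diffeomorphism of $(\CC^2,\mathbf 0)$ of class $\cC^k$ sends $C$ onto $C'$. We write $C\approx C'$ when the diffeomorphism can be chosen holomorphic or antiholomorphic. Our purpose is to solve the classification problem for $k=1$, and to find how large $k$ must be for a $\cC^k$-equivalence to imply $C\approx C'$.

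Take coordinates $(x,y)$ that are {\em transversal} to $C$, in the sense that the line $x=0$ is not tangent to $C$. If $n$ is the multiplicity of $C$, the curve has $n$ Puiseux roots $y_1(x),\ldots,y_n(x)$. For $i\ne j$ we put
$$
q_{ij}=\ord(y_i-y_j)\geq 1,
$$
where $\ord x=1$. We denote by $\In(y_i-y_j)$ the term of lowest order of $y_i-y_j$, coefficient included. The exponents $q_{ij}$ are topological data. Our first result says that class $\cC^1$ detects the corresponding coefficients, and nothing else.

\begin{theorem}\label{th:C1}
The curves $C$ and $C'$ are $\cC^1$-equivalent if and only if, after applying to $C'$ a complex linear or antilinear automorphism of $\CC^2$, the coordinates are transversal to $C'$ and its roots can be numbered $z_1,\ldots,z_n$ so that
$$
\In(z_i-z_j)=\In(y_i-y_j),\qquad i\ne j.
$$
\end{theorem}

Consider the minimal embedded resolution of $C$. The {\em valence} $\val(E)$ of an exceptional component $E$ is the number of points where $E$ meets the rest of the total transform, and $E$ is a {\em rupture component} if $\val(E)\geq 3$. If $E_1,\ldots,E_\rho$ are the rupture components, we put
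$$
\mathfrak m(C)=\sum_{l=1}^{\rho}(\val(E_l)-3)+\max\{\rho-2,0\}.
$$

\begin{theorem}\label{th:moduli}
The $\cC^1$ classes contained in the equisingularity class of $C$ depend on exactly $\mathfrak m(C)$ complex parameters. There is only one such class if and only if there are at most two rupture components and each of them has valence three.
\end{theorem}

The meaning of the parameter count is given in Proposition~\ref{prop:moduli}. A branch with $g$ Puiseux pairs has $\mathfrak m(C)=\max\{g-2,0\}$. For instance, the branches $(t^8,\,t^{12}+t^{14}+at^{15})$ with $a\neq0$ are all equisingular, but two of them are $\cC^1$-equivalent only when their parameters agree up to sign and conjugation.

For arbitrary $k$ we compare the roots of $C$ and $C'$ through the series $v_i=z_i-y_i$, by means of the following two conditions:
\begin{align*}
(N_k)\qquad &\ord(v_i-v_j)>q_{ij}+k-1 &&\text{for all } i\ne j,\\
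(S_k)\qquad &\ord(v_i-v_j)>k\,q_{ij} &&\text{for all } i\ne j.
\end{align*}
For $k=1$, both are the condition of Theorem~\ref{th:C1}.

\begin{theorem}\label{th:Ck}
If the roots satisfy $(S_k)$, then $C$ and $C'$ are $\cC^k$-equivalent. If $C$ and $C'$ are $\cC^k$-equivalent, then $(N_k)$ holds after a holomorphic or antiholomorphic change of $C'$ and a suitable numbering of its roots.
\end{theorem}

Neither inequality can be improved, as Examples~\ref{ex:N} and~\ref{ex:S} show. For every $k$, we deduce a complete criterion in the classes of $y^n=x^n$ and $y^n=x^{n+1}$ (Corollary~\ref{cor:ordinary}). We also determine all the curves that are $\cC^k$-equivalent to a quasi-homogeneous curve with roots $a_ix^q$ (Theorem~\ref{th:qh}).

The last main result involves the equisingularity invariant
$$
\kappa(C)=\max_i\Big(\sum_{j\ne i}q_{ij}-\max_{j\ne i}q_{ij}\Big)-1
$$
of a singular curve. For a branch with characteristic $(n;\beta_1,\ldots,\beta_g)$ and Milnor number $\mu$, we have $\sum_{j\neq i}q_{ij}=(\mu+n-1)/n$, and hence $\kappa(C)=(\mu-1-\beta_g)/n$.

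\begin{theorem}\label{th:rigid}
If $k\geq\kappa(C)$, every curve $C'$ that is $\cC^k$-equivalent to $C$ satisfies $C'\approx C$.

In the equisingularity class of $y^n=x^m$, with $2\leq n\leq m$, we have
$$
\kappa=m-1-\frac{2m}{n},
$$
and this bound is optimal: for each $k$ with $1\leq k<\kappa$, the class contains two $\cC^k$-equivalent curves with different Tjurina numbers.
\end{theorem}

For an arbitrary curve and $2\leq k<\kappa(C)$ we do not obtain a complete set of invariants. Also, the bound $\kappa$ is not optimal in every equisingularity class (Remark~\ref{rk:notsharp}).

\medskip

The classifications on both sides of ours are well known. The bi-Lipschitz classification coincides with the topological one, by the works of F. Pham and B. Teissier \cite{PT}, A. Fernandes \cite{Fer}, and W. Neumann and A. Pichon \cite{NP}. The analytic classification, studied by O. Zariski \cite{Zar}, was obtained in \cite{HH} for branches and in \cite{HR} for all reduced curves. In the differentiable setting, H. Whitney \cite{Wh65} observed that the cross-ratio of four lines is a $\cC^1$ modulus. R. Ephraim proved that the multiplicity of a hypersurface is a $\cC^1$ invariant \cite{Eph76}, and that $\cC^\infty$-equivalent irreducible hypersurfaces are analytically equivalent up to conjugation \cite{Eph73}.

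More recently, A. Fern\'andez-Hern\'andez and R. Gim\'enez Conejero \cite{FG} treated the $\cC^\infty$ case for plane curves with a singular branch. They point out that little is known about class $\cC^1$, and they raise the question of whether that classification coincides with the topological one \cite[\S 2.5]{FG}. Theorem~\ref{th:moduli} answers this question in every equisingularity class.

The relation between $\cC^k$ and analytic equivalence for finite $k$ was studied by J. Becker \cite{Be77}, and the parallel problem for weakly holomorphic functions is considered in \cite{BP,Be82}. We claim no novelty for the mere existence of a sufficiently large $k$. The contribution of Theorem~\ref{th:rigid} is the explicit value, valid for all reduced plane curves, together with its optimality.

Some of our tools have clear precedents. Extracting a holomorphic map from the Taylor expansion of a real one is an idea present in \cite{Eph73,FG}. Sufficient conditions of the same type as $(S_k)$ are known for weighted homogeneous germs \cite{RS}. Puiseux roots are used in \cite{KP} to study $\cC^1$-equivalence of real functions of two variables, and maps preserving the leading terms of differences are the risometries of \cite{Hal}.

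\medskip

In Section~\ref{sec:roots} we collect two lemmas on Puiseux series. In Section~\ref{sec:normal} we put a differentiable equivalence in a normalized form. Theorems~\ref{th:C1} and~\ref{th:Ck} are proved in Section~\ref{sec:contact}, and the moduli are counted in Section~\ref{sec:moduli}. Section~\ref{sec:qh} deals with quasi-homogeneous curves, which provide the examples needed for Theorem~\ref{th:rigid} in Section~\ref{sec:rigid}. In the final section we determine the range in which the differential values of a branch are $\cC^k$ invariants, and we show that Theorem~\ref{th:Ck} is optimal.

\section{Puiseux Roots and Mixed Expansions}\label{sec:roots}

\subsection{Roots and monodromy}
We view Puiseux roots as holomorphic functions on the universal covering $\mathbb S$ of a small punctured disc. All estimates are for $x\to0$ and are uniform in $\arg x$. If $x\in\mathbb S$ and $|X-x|<|x|/2$, the value $y_i(X)$ is defined by continuation along the segment from $x$ to $X$.

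One turn around the origin changes $y_i$ into $y_{\sigma(i)}$, for a permutation $\sigma$ that we call the {\em monodromy}. Conversely, a finite set of convergent Puiseux series of order at least one, stable under this operation, is the set of roots of a reduced curve.

\begin{lemma}\label{lem:monodromy}
Assume that the roots of $C$ and $C'$ satisfy $(N_1)$, with $n\geq2$.
\begin{enumerate}
\item Both families of roots have the same monodromy.
\item After a holomorphic change of $C'$ that preserves the differences $z_i-z_j$, we have $\ord v_i\geq\min_{j\neq i}\ord(v_i-v_j)$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma,\sigma'$ be the two monodromies. Continuing the equalities $\In(y_i-y_j)=\In(z_i-z_j)$ along one turn, we obtain
$$
\In(y_{\sigma(i)}-y_{\sigma(j)})=\In(z_{\sigma'(i)}-z_{\sigma'(j)})=\In(y_{\sigma'(i)}-y_{\sigma'(j)}).
$$
Hence $\pi=\sigma'\sigma^{-1}$ preserves the initial terms of all the differences. If $\pi(i)\ne i$, the series $y_{\pi^l(i)}-y_{\pi^{l+1}(i)}$ all have the same nonzero initial term, while their sum along the cycle of $i$ is zero. This is impossible, so $\sigma=\sigma'$.

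For (2), note that $h=\frac1n\sum_j v_j$ belongs to $x\CC\{x\}$. The change $(x,y)\mapsto(x,y-h(x))$ replaces $v_i$ by $\frac1n\sum_j(v_i-v_j)$.
\end{proof}

In particular, under $(N_k)$ or $(S_k)$ we may assume that $\ord v_i>k$ for all $i$.

\subsection{The holomorphic part of an expansion}
Fix a common denominator $N$ for the exponents of the series under consideration. Let $\mathcal A$ be the ring of functions on $\mathbb S$ that have an asymptotic expansion
$$
F\sim\sum c_{\alpha\beta}\,x^\alpha\bar x^\beta,\qquad \alpha,\beta\in\tfrac1N\mathbb Z,\quad \beta\geq0,
$$
with finitely many terms of degree $\alpha+\beta\leq d$ for each $d$. Negative values of $\alpha$ are allowed. The monomials of a given degree are linearly independent as functions of $\arg x$, so the expansion is unique. The {\em holomorphic part} of $F$ is the formal series
$$
F^h=\sum_\alpha c_{\alpha0}\,x^\alpha .
$$

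\begin{lemma}\label{lem:holpart}
The map $F\mapsto F^h$ is a ring homomorphism, and it has the following properties:
\begin{enumerate}
\item If $F=o(|x|^d)$, then $\ord F^h>d$.
\item Let $U\in\mathcal A$ satisfy $U=x+o(|x|)$ and $U^h=x$. For any convergent Puiseux series $z$, we have $z(U)\in\mathcal A$ and $z(U)^h=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map is multiplicative because no exponent $\beta$ is negative. If $F=o(|x|^d)$, the homogeneous parts of degree at most $d$ vanish one after another, which gives (1). For (2), write $U=x(1+u)$. All the terms of $u$ have positive degree, and $u^h=0$. If $z=\sum c_ex^e$, then $z(U)=\sum c_ex^e(1+u)^e$, and it is enough to expand the binomials.
\end{proof}

\section{Normalized Equivalences}\label{sec:normal}

In this section $\Phi=(\Phi_1,\Phi_2)$ is a $\cC^k$-equivalence from $C$ to $C'$, and $L$ is its differential at the origin.

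\subsection{The differential at the origin}
For a tangent line $\ell$ of $C$, denote by $C_\ell$ the union of the branches tangent to $\ell$. Since $\Phi(p)=L(p)+o(|p|)$, the map $L$ sends the tangent cone of $C$ onto that of $C'$. Looking at the connected components of the punctured cones, we see that $\ell'=L(\ell)$ is a tangent line of $C'$ and that $\Phi(C_\ell)=C'_{\ell'}$.

Choose complex linear coordinates in the source and in the target such that $\ell$ and $\ell'$ are both given by $y=0$. Then
$$
L(x,y)=(A(x)+B(y),\,D(y)),
$$
where $A,B,D$ are real linear maps of $\CC$, and $A,D$ are invertible. We fix a lifting of $A$ to the universal covering of $\CC^*$.

\begin{lemma}\label{lem:linear}
The curves $C_\ell$ and $C'_{\ell'}$ have the same multiplicity. Their roots $y_i$ and $z_i$ can be numbered so that $\Phi(x,y_i(x))=(X_i,z_i(X_i))$ with $X_i=A(x)+o(|x|)$, and then
\begin{equation}\label{eq:linear}
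D\big(\In(y_i-y_j)(x)\big)=\In(z_i-z_j)\big(A(x)\big),\qquad i\neq j.
\end{equation}
If the multiplicity is at least two, then $A$ and $D$ are both complex linear or both antilinear.
\end{lemma}

\begin{proof}
All the roots involved have order greater than one. Put $p_i=(x,y_i(x))$ and $X_i=\Phi_1(p_i)=A(x)+o(|x|)$. There is a unique index $\pi(i)$ with $\Phi_2(p_i)=z_{\pi(i)}(X_i)$. It does not depend on $x$, because $\mathbb S$ is connected.

Take $i\ne j$ and put $\delta=|y_i-y_j|$. As $\Phi$ is of class $\cC^1$, we have
$$
\Phi(p_i)-\Phi(p_j)=L(0,y_i-y_j)+o(\delta).
$$
In particular $X_i-X_j=O(\delta)$. The derivative of $z_{\pi(j)}$ tends to zero, and hence
$$
D(y_i-y_j)=z_{\pi(i)}(X_i)-z_{\pi(j)}(X_i)+o(\delta).
$$
This shows that $\pi$ is injective. The same argument applies to $\Phi^{-1}$, so the multiplicities agree and we may take $\pi$ to be the identity. Comparing leading terms gives \eqref{eq:linear}.

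Equation \eqref{eq:linear} has the form $D(cx^q)=c'A(x)^q$, with $cc'\ne0$ and $q>1$. Write $A(x)=\alpha x+\beta\bar x$. The left hand side is harmonic, whereas
$$
\frac{\partial^2}{\partial x\,\partial\bar x}A(x)^q=q(q-1)\alpha\beta A(x)^{q-2}.
$$
Thus $\alpha\beta=0$. If $\beta=0$, then $D(cx^q)$ is holomorphic and $D$ is complex linear. If $\alpha=0$, it is antiholomorphic and $D$ is antilinear.
\end{proof}

In particular $C$ and $C'$ have the same multiplicity. Smooth curves therefore form a single class, and from now on we assume $n\geq2$. We say that $C$ is {\em ordinary} if it consists of smooth branches with distinct tangents.

\subsection{The Taylor polynomial}
Let $P=(P_1,P_2)$ be the Taylor polynomial of degree $k$ of $\Phi$, written in the variables $x,y,\bar x,\bar y$. We denote by $P^h$ the holomorphic map obtained by deleting the monomials that contain $\bar x$ or $\bar y$.

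\begin{defn}
The equivalence $\Phi$ is {\em normalized} if the following properties hold:
\begin{enumerate}
\item $P^h$ is the identity.
\item $L$ preserves each tangent line of $C$.
\item If $C$ is not ordinary, then $L$ is the identity on each tangent line of $C$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:normal}
If $C$ and $C'$ are $\cC^k$-equivalent, there is a normalized $\cC^k$-equivalence from $C$ to a curve $C''\approx C'$.
\end{prop}

\begin{proof}
If $C$ is a node, so is $C'$ by Lemma~\ref{lem:linear}, and we take $C''=C$ with the identity map. Assume that $C$ is not a node, and let $L_0$ be the complex linear part of $L$. We claim that, after composing $\Phi$ with the conjugation if necessary, the following holds: $L_0$ is invertible, $L_0(\ell)=L(\ell)$ for every tangent line $\ell$, and $L_0|_\ell=L|_\ell$ when $C$ is not ordinary. The claim is not affected by complex linear changes in the source and in the target.

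{\em Case where $C$ is not ordinary.} Choose $\ell$ such that $C_\ell$ is singular. By Lemma~\ref{lem:linear}, we may assume that $A$ and $D$ are complex linear. Then $L_0$ is invertible and agrees with $L$ on $\ell$. If there is a second tangent line, we take this line and its image as the lines $x=0$. Then $B=0$, so $L=L_0$.

{\em Case where $C$ is ordinary and $n\geq3$.} We may assume that $x=0$, $y=0$ and $y=x$ are tangent lines preserved by $L$. Then $L(x,y)=(A(x),A(y))$ with $A(x)=\alpha x+\beta\bar x$. After conjugation we have $\alpha\ne0$, and $L_0$ is the multiplication by $\alpha$. If $L$ sends the line $y=ax$ to the line $y=a'x$, then $A(ax)=a'A(x)$. The coefficients of $x$ give $a=a'$. The claim is proved.

The map $H=P^h$ has differential $L_0$, so it is a germ of biholomorphism. Since $H^{-1}$ is holomorphic, composition on the left with $H^{-1}$ commutes with the substitution $\bar x=\bar y=0$. Thus $H^{-1}\circ\Phi$ satisfies (1), and the claim gives (2) and (3).
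\end{proof}

\begin{remark}
We do not assert that $P$ is holomorphic or antiholomorphic. For curves with smooth branches this may already fail for $L$: every map $(A(x),A(y))$ as above preserves a union of lines with real slopes. Compare the discussion of smooth branches in \cite{FG}. Our arguments only use $P^h$, and they apply to those curves as well.
\end{remark}

\section{Differentiable Equivalence and Contact of Roots}\label{sec:contact}

We fix coordinates transversal to $C$. The proof of Theorem~\ref{th:Ck} has two steps:
\begin{enumerate}
\item We show that a normalized equivalence forces $(N_k)$.
\item We construct an equivalence from $(S_k)$ by means of Whitney's extension theorem.
\end{enumerate}

\subsection{The necessary condition}

\begin{prop}\label{prop:necessary}
Let $\Phi$ be a normalized $\cC^k$-equivalence from $C$ to $C'$. The roots of $C'$ can be numbered so that $(N_k)$ holds and $\ord v_i>k$ for all $i$. If $C$ is not ordinary, this numbering satisfies
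\begin{equation}\label{eq:sheets}
\Phi(x,y_i(x))=(X_i,z_i(X_i)),\qquad X_i=x+o(|x|).
\end{equation}
\end{prop}

\begin{proof}
The two curves have the same tangent lines, so the coordinates are transversal to $C'$. Write $\Phi=P+R$, where $R(p)=o(|p|^k)$ and $dR(p)=o(|p|^{k-1})$. Put
$$
p_i=(x,y_i(x)),\qquad U_i=P_1(p_i).
$$

Assume first that $C$ is ordinary. The roots are then holomorphic, and we number them according to their tangents. From $\Phi_2(p_i)=z_i(\Phi_1(p_i))$ we get $P_2(p_i)-z_i(U_i)=o(|x|^k)$. The left hand side is a power series in $x,\bar x$ with holomorphic part $y_i-z_i$. Hence $\ord v_i>k$. This implies $(N_k)$, since all the $q_{ij}$ are equal to one.

Assume now that $C$ is not ordinary. For each tangent line $y=ax$ we apply Lemma~\ref{lem:linear} in the coordinates $(x,y-ax)$, where $A$ is the identity. We obtain a numbering that satisfies \eqref{eq:sheets} and $\ord(z_i-z_j)=q_{ij}$. Note that $U_i=X_i-R_1(p_i)=x+o(|x|)$. Consider the functions
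$$
F_i=P_2(p_i)-z_i(U_i).
$$
Since $P^h$ is the identity, we have $U_i^h=x$ and $P_2(p_i)^h=y_i$. By Lemma~\ref{lem:holpart}, it follows that $F_i\in\mathcal A$ and
\begin{equation}\label{eq:Fh}
F_i^h=y_i-z_i=-v_i.
\end{equation}

On the other hand, equation \eqref{eq:sheets} gives
$$
F_i=M_i\,R_1(p_i)-R_2(p_i),\qquad M_i=\int_0^1 \frac{dz_i}{dx}\big(U_i+\tau R_1(p_i)\big)\,d\tau .
$$
The functions $M_i$ are bounded, so $F_i=o(|x|^k)$. Take $i\neq j$ and put $q=q_{ij}$. Since $p_i-p_j=O(|x|^q)$, we have
$$
R(p_i)-R(p_j)=o(|x|^{k-1+q}).
$$
The arguments in the integrals $M_i$ and $M_j$ differ by $O(|x|^q)$. The first derivative of $z_i-z_j$ is $O(|x|^{q-1})$, and the second derivative of $z_j$ is $O(|x|^{-1})$. Thus $M_i-M_j=O(|x|^{q-1})$, and we conclude that
\begin{align*}
F_i-F_j&=M_i\big(R_1(p_i)-R_1(p_j)\big)+(M_i-M_j)R_1(p_j)-\big(R_2(p_i)-R_2(p_j)\big)\\
&=o(|x|^{k-1+q}).
\end{align*}
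The result follows from \eqref{eq:Fh} and Lemma~\ref{lem:holpart}\,(1).
\end{proof}

\subsection{The sufficient condition}
We use Whitney's theorem \cite{Wh34} in the following form. Let $K\subset\mathbb R^4$ be compact, and let $T_p$, for $p\in K$, be polynomials of degree at most $k$. Assume that there is $\eta>0$ such that
$$
\partial^\gamma(T_p-T_{\tilde p})(\tilde p)=O(|p-\tilde p|^{k+\eta-|\gamma|}),\qquad |\gamma|\leq k,
$$
uniformly for $p,\tilde p\in K$. Then some function of class $\cC^k$ has Taylor polynomial $T_p$ at each $p\in K$.

\begin{prop}\label{prop:sufficient}
If the roots of $C$ and $C'$ satisfy $(S_k)$, the two curves are $\cC^k$-equivalent.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:monodromy}, we may assume that there is $\eta\in(0,1)$ with
$$
\ord v_i\geq k+\eta,\qquad \ord(v_i-v_j)\geq(k+\eta)q_{ij}.
$$
Let $K$ be the part of $C$ over a small closed disc. For $p=(x,y_i(x))\neq\mathbf 0$, let $T_p$ be the Taylor polynomial of degree $k$ of $v_i$ at $x$, seen as a function of the first coordinate of $\CC^2$. It depends only on $p$, since the $v_i$ and the $y_i$ have the same monodromy. Put $T_{\mathbf 0}=0$.

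Take $p,\tilde p\in K$ with first coordinates $x,\tilde x$, and put $\delta=|p-\tilde p|$. We have to prove that
\begin{equation}\label{eq:whitney}
T_p^{(l)}(\tilde x)-T_{\tilde p}^{(l)}(\tilde x)=O(\delta^{k+\eta-l}),\qquad 0\leq l\leq k.
\end{equation}
If $|x-\tilde x|\geq|x|/2$, then $x$ and $\tilde x$ are $O(\delta)$. Each of the two terms satisfies the bound, because $v_i^{(r)}(x)=O(|x|^{k+\eta-r})$.

Assume that $|x-\tilde x|<|x|/2$, and write $p=(x,y_i(x))$ and $\tilde p=(\tilde x,y_j(\tilde x))$. Taylor's formula gives
$$
T_p^{(l)}(\tilde x)-v_i^{(l)}(\tilde x)=O(|x|^{\eta-1}|x-\tilde x|^{k+1-l})=O(\delta^{k+\eta-l}).
$$
This proves \eqref{eq:whitney} when $i=j$. If $i\ne j$, we have $y_i(\tilde x)-y_j(\tilde x)=O(\delta)$, since $y_i$ has bounded derivative. Hence $|x|^{q_{ij}}=O(\delta)$. As $q_{ij}\geq1$, we get
$$
v_i^{(l)}(\tilde x)-v_j^{(l)}(\tilde x)=O(|x|^{(k+\eta)q_{ij}-l})=O(|x|^{(k+\eta-l)q_{ij}})=O(\delta^{k+\eta-l}),
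$$
and \eqref{eq:whitney} follows.

Let $V$ be a $\cC^k$ function with the Taylor polynomials $T_p$. The map $(x,y)\mapsto(x,y+V(x,y))$ is tangent to the identity and sends $(x,y_i(x))$ to $(x,z_i(x))$. It is the required equivalence.
\end{proof}

\subsection{Complete criteria}
Theorem~\ref{th:Ck} is the combination of Propositions~\ref{prop:normal}, \ref{prop:necessary} and~\ref{prop:sufficient}.

\begin{proof}[Proof of Theorem~\ref{th:C1}]
The condition is $(S_1)$, so it is sufficient. Conversely, Theorem~\ref{th:Ck} gives a holomorphic or antiholomorphic diffeomorphism $H$ such that $C$ and $H(C')$ satisfy $(N_1)$. Let $H_0$ be the differential of $H$ at the origin. The map $H\circ H_0^{-1}$ is tangent to the identity, so it is a normalized $\cC^1$-equivalence from $H_0(C')$ to $H(C')$. By Proposition~\ref{prop:necessary}, these two curves also satisfy $(N_1)$. Hence so do $C$ and $H_0(C')$.
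\end{proof}

The general curve and the general branch of multiplicity $n$ admit a complete criterion for every $k$.

\begin{corollary}\label{cor:ordinary}
Assume that $C$ and $C'$ are both equisingular to $y^n=x^n$, or both equisingular to $y^n=x^{n+1}$. They are $\cC^k$-equivalent if and only if, after a holomorphic or antiholomorphic change of $C'$, the roots can be numbered so that $\ord(z_i-y_i)>k$ for all $i$.
\end{corollary}

\begin{proof}
The condition is necessary by Propositions~\ref{prop:normal} and~\ref{prop:necessary}. In the first class it implies $(S_k)$, since $q_{ij}=1$.

In the second class we have $q_{ij}=(n+1)/n$. After a common linear change, the curves have parametrizations $(t^n,y(t))$ and $(t^n,z(t))$, where $y$ and $z$ have order $n+1$ in $t$ and $z-y=O(t^{kn+1})$. The monomial $x^{k-j}y^j$ has order $kn+j$ in $t$ along $C'$. We apply to $C'$ suitable changes $y\mapsto y+c_jx^{k-j}y^j$, successively for $j=1,\ldots,k$. When $k=1$ the change is invertible because $y$ and $z$ have the same order. In this way we obtain $z-y=O(t^{k(n+1)+1})$, which implies $(S_k)$.
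\end{proof}

\section{Moduli in Class $\cC^1$}\label{sec:moduli}

\subsection{Branches}

\begin{corollary}\label{cor:branches}
Consider two branches with characteristic $(n;\beta_1,\ldots,\beta_g)$ and parametrizations $(t^n,\sum_{s>n}a_st^s)$ and $(t^n,\sum_{s>n}a'_st^s)$. They are $\cC^1$-equivalent if and only if, after conjugating all the $a'_s$ if necessary, there are $u,w\in\CC^*$ such that
$$
w\,a_{\beta_l}=u^{\beta_l}a'_{\beta_l},\qquad l=1,\ldots,g.
$$
\end{corollary}

\begin{proof}
Write $y(t)=\sum a_st^s$, and put $d_0=n$ and $d_l=\gcd(n,\beta_1,\ldots,\beta_l)$. The roots are the series $y(\zeta t)$ with $\zeta^n=1$. If $\zeta^{d_{l-1}}=1$ and $\zeta^{d_l}\neq1$, then
$$
\In\big(y(t)-y(\zeta t)\big)=(1-\zeta^{\beta_l})\,a_{\beta_l}t^{\beta_l}.
$$
Thus the initial terms of the differences depend only on the coefficients $a_{\beta_l}$. If $u,w$ exist, a diagonal linear change makes these coefficients equal for the two branches, and Theorem~\ref{th:C1} applies.

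Conversely, the sum of the above initial terms, for fixed $l$, is $d_{l-1}a_{\beta_l}t^{\beta_l}$. After conjugation, the maps $A$ and $D$ of Lemma~\ref{lem:linear} are multiplications by constants $\alpha$ and $w$. Let $y_1=y(t)$ and add the equations \eqref{eq:linear} over the indices $j$ with $q_{1j}=\beta_l/n$. We obtain $w\,a_{\beta_l}=u^{\beta_l}a'_{\beta_l}$, where $u$ is an $n$-th root of $\alpha$ that does not depend on $l$.
\end{proof}

These equations always have a solution when $g\leq2$. For the branches $(t^8,\,t^{12}+t^{14}+at^{15})$ they force $w=1$ and $u=\pm1$, as announced in the introduction.

\subsection{Reduced curves}
We use the classical description of equisingularity by trees of roots, see \cite{KL}, \cite[Chapter 4 and \S 9.4]{Wall} and \cite{GGP}. Two curves are equisingular if and only if, in transversal coordinates, their roots can be numbered so as to have the same exponents $q_{ij}$ and the same monodromy $\sigma$. Let us fix these data, and let $s$ be the number of tangent lines.

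Put $q_{ii}=\infty$. A pair $i\neq j$ with $q_{ij}>1$ determines the {\em bar} $B=\{l:\ q_{il}\geq q_{ij}\}$, of {\em height} $h_B=q_{ij}$. The relation $q_{ll'}>h_B$ divides $B$ into {\em blocks}. The coefficient of $x^{h_B}$ in the roots defines an injective function $c_B$ on the set of blocks, and
\begin{equation}\label{eq:equivariant}
c_{\sigma(B)}\circ\sigma=\exp(2\pi\sqrt{-1}\,h_B)\,c_B.
\end{equation}
Let $N_B$ be the length of the orbit of $B$ under $\sigma$, and let $n_B$ be the denominator of $h_BN_B$. If $n_B=1$, we denote by $r_B$ the number of blocks minus one. If $n_B>1$, then $\sigma^{N_B}$ permutes the blocks in cycles of length $n_B$, except for at most one fixed block, where $c_B$ vanishes. In this case $r_B$ denotes the number of those cycles.

The correspondence with the resolution is as follows. The component created by the first blow-up has valence $s$. The remaining rupture components are in bijection with the orbits of bars. The component $E_B$ associated to $B$ has an affine coordinate in which it meets the rest of the total transform at infinity, at the values of $c_B^{\,n_B}$, and at zero if $n_B>1$. Therefore
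\begin{equation}\label{eq:valence}
\val(E_B)=r_B+2.
\end{equation}

To a curve with roots numbered according to $(q_{ij},\sigma)$ we associate the coefficients $a_i$ of $x$ in the $y_i$, together with the leading coefficients $c_{ij}$ of the differences $y_i-y_j$ with $q_{ij}>1$. Let $\mathcal W$ be the set of all the families $(a_i,c_{ij})$ obtained in this way. By Theorem~\ref{th:C1}, there is a well defined surjection from $\mathcal W$ to the set of $\cC^1$ classes in the equisingularity class.

\begin{prop}\label{prop:moduli}
The set $\mathcal W$ is a Zariski open subset of a complex vector space. Every fiber of the above surjection is a constructible subset of codimension $\mathfrak m(C)$.
\end{prop}

\begin{proof}
The numbers $c_{ij}$ are the differences of values of the functions $c_B$. For each orbit of bars, the solutions of \eqref{eq:equivariant}, modulo those that are constant on each bar, form a vector space of dimension $r_B$. Any choice of $s$ distinct slopes and of injective solutions is realized by the roots
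$$
y_i=a_ix+\sum_{B\ni i}c_B(i)\,x^{h_B}.
$$
Hence $\mathcal W$ is Zariski open in a vector space of dimension $s+\sum r_B$, where the sum runs over the orbits of bars.

Take $G=(g_{lm})\in\operatorname{GL}_2(\CC)$ such that all the numbers $\alpha_i=g_{11}+g_{12}a_i$ are nonzero. This means that the coordinates are transversal to the image of the curve. By \eqref{eq:linear}, the effect of $G$ is
$$
a_i\longmapsto\frac{g_{21}+g_{22}a_i}{\alpha_i},\qquad c_{ij}\longmapsto\frac{\det G}{\alpha_i^{\,q_{ij}+1}}\,c_{ij},
$$
with one determination of $\log\alpha_i$ for each tangent line. These formulas are regular on a finite covering of a Zariski open subset of $\operatorname{GL}_2(\CC)$, and they define a local action on $\mathcal W$. By Theorem~\ref{th:C1}, a fiber consists of the images of one curve and of its conjugate, each with finitely many numberings. It is thus constructible, of dimension $4-\nu$, where $\nu$ is the dimension of the infinitesimal stabilizer.

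Let us compute $\nu$, which will not depend on the point of $\mathcal W$. A matrix belongs to the stabilizer if it preserves each tangent line $\ell$, and its eigenvalues $\lambda$ on $\ell$ and $\lambda'$ on $\CC^2/\ell$ satisfy $\lambda'=h_B\lambda$ for every bar $B$ of roots tangent to $\ell$.

If $s\leq2$, the matrices preserving the tangent lines form a space of dimension $4-s$, and there are $\rho$ orbits of bars. Over a given line, the largest bar is unique and all the others have greater height. Two bars over different lines give independent equations, since the product of their heights exceeds one. Hence the equations on the two eigenvalues have rank $\min\{\rho,2\}$, and $\nu=4-s-\min\{\rho,2\}$.

If $s\geq3$, only scalar matrices preserve the tangent lines, and there are $\rho-1$ orbits of bars. Any bar forces the scalar to vanish, so $\nu=2-\min\{\rho,2\}$.

In both cases, equation \eqref{eq:valence} shows that the codimension is
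$$
s+\sum r_B-4+\nu=\sum_{l=1}^\rho(\val(E_l)-2)-\min\{\rho,2\}=\mathfrak m(C).
$$
\end{proof}

If $\mathfrak m(C)>0$, there are uncountably many fibers. If $\mathfrak m(C)=0$, each fiber contains a dense Zariski open subset of $\mathcal W$, so there is only one. This completes the proof of Theorem~\ref{th:moduli}.

\section{The Quasi-homogeneous Case}\label{sec:qh}

Let $C_0$ be a curve with roots $y_i=a_ix^q$, where $q\geq1$ is rational and the $a_i$ are distinct. Its monodromy is given by $a_{\sigma(i)}=\omega a_i$, where $\omega=\exp(2\pi\sqrt{-1}\,q)$. We are going to describe the $\cC^k$ class of $C_0$ by means of real interpolation at the points $a_i$.

\begin{defn}
The {\em degree} $\deg c$ of a vector $c\in\CC^n$ is the least degree of a polynomial $Q$ in $a,\bar a$ such that $Q(a_i)=c_i$ for all $i$. A family of Puiseux series $v_i=\sum_e c_{e,i}\,x^e$ is {\em $k$-admissible} if, for each nonzero vector $c_e=(c_{e,i})_i$, we have
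\begin{equation}\label{eq:admissible}
e>k+(q-1)\min\{k,\deg c_e\}.
\end{equation}
\end{defn}

\begin{theorem}\label{th:qh}
A curve $C$ is $\cC^k$-equivalent to $C_0$ if and only if $C\approx C'$ for a curve $C'$ with roots $z_i=a_ix^q+v_i$, where the family $(v_i)$ is $k$-admissible.
\end{theorem}

We begin with the construction that realizes one term.

\begin{lemma}\label{lem:flat}
Let $e$ be rational and let $c\in\CC^n$ satisfy $c_{\sigma(i)}=\exp(2\pi\sqrt{-1}\,e)\,c_i$. If $e>k+(q-1)\deg c$, there is a $\cC^k$ function $V$, with zero $k$-jet at the origin, such that $V(x,a_ix^q)=c_ix^e$ for all $i$.
\end{lemma}

\begin{proof}
Take $Q=\sum\gamma_{jl}\,a^j\bar a^l$ of degree $\deg c$ with $Q(a_i)=c_i$. The polynomials $\exp(-2\pi\sqrt{-1}\,re)\,Q(\omega^ra)$, for $r\in\mathbb Z$, take the same values at the $a_i$. Averaging them over a period, we may assume that $e-q(j-l)\in\mathbb Z$ whenever $\gamma_{jl}\neq0$.

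Let $\chi$ be a smooth function with compact support, equal to one on a neighborhood of $[0,\max|a_i|]$. Put
$$
V=\chi\Big(\frac{|y|}{|x|}\Big)\sum\gamma_{jl}\,x^{e-qj}\,\bar x^{-ql}\,y^j\bar y^l,
$$
extended by zero on $x=0$. Each summand is single-valued, smooth outside the origin, and positively homogeneous of degree $e-(q-1)(j+l)>k$. Hence $V$ is of class $\cC^k$ with zero $k$-jet. It has the required values on $C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:qh}]
{\em Sufficiency.} A $k$-admissible family satisfies $(N_1)$, since a nonconstant vector has degree at least one. By Lemma~\ref{lem:monodromy}, the vectors $c_e$ satisfy the monodromy condition of Lemma~\ref{lem:flat}. If $e\leq kq$ and $c_e\neq0$, then \eqref{eq:admissible} forces $\deg c_e<k$, so that lemma gives a function $V_e$. The $\cC^k$ diffeomorphism
$$
(x,y)\longmapsto\Big(x,\ y+\sum_{e\leq kq}V_e(x,y)\Big)
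$$
sends $C_0$ onto the curve with roots $a_ix^q+\sum_{e\leq kq}c_{e,i}x^e$. This curve and $C'$ satisfy $(S_k)$, and Proposition~\ref{prop:sufficient} applies.

{\em Necessity.} Take a normalized equivalence $\Phi$ from $C_0$ to a curve $C'\approx C$, and number the roots as in Proposition~\ref{prop:necessary}. All the exponents in the $v_i$ are greater than $k$, which settles the case $q=1$. Assume $q>1$, and suppose that $e$ is the least exponent for which \eqref{eq:admissible} fails. Put $d=\min\{k,\deg c_e\}$, so that
$$
k<e\leq k+(q-1)d\leq kq,\qquad 1\leq d\leq k.
$$
Lemma~\ref{lem:flat} applies to the exponents smaller than $e$. It gives a $\cC^k$ diffeomorphism $\Theta$ that preserves $x$, has the same $k$-jet as the identity, and sends $(x,a_ix^q)$ to $(x,a_ix^q+\sum_{e'<e}c_{e',i}x^{e'})$. The map $\Psi=\Theta^{-1}\circ\Phi$ has the same Taylor polynomial $P$ as $\Phi$. Put $p_i=(x,a_ix^q)$. From \eqref{eq:sheets} we obtain
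$$
\Psi(p_i)=\big(X_i,\ a_iX_i^q+c_{e,i}x^e+o(|x|^e)\big).
$$
Write $\Psi=P+R$ and $U_i=P_1(p_i)$, and consider $F_i=P_2(p_i)-a_iU_i^q-c_{e,i}x^e$. Then
\begin{equation}\label{eq:G}
F_i=a_i(X_i^q-U_i^q)-R_2(p_i)+o(|x|^e)=G(p_i)+o(|x|^e),
\end{equation}
where
$$
G=R_1\cdot\frac{qy}{x}\int_0^1\Big(\frac{P_1+\tau R_1}{x}\Big)^{q-1}d\tau-R_2 .
$$

The function $G$ does not depend on $i$. It is defined near the origin on a narrow cone $|y|\leq\varepsilon|x|$, where $(P_1+\tau R_1)/x$ is close to one. Consider derivatives of order $j\leq k$ with respect to $y,\bar y$ on this cone. Those of $R$ are $o(|x|^{k-j})$, and those of the factor multiplying $R_1$ are $O(|x|^{-j})$. Hence those of $G$ are $o(|x|^{k-j})$. Taylor's formula at $y=0$ gives
$$
G(x,y)=Q_x(y)+o(|x|^{k-d}|y|^d),
$$
where $Q_x$ is a polynomial in $y,\bar y$ of degree less than $d$. At the points $p_i$ the remainder is $o(|x|^{k+(q-1)d})$, and therefore $o(|x|^e)$.

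The vectors of degree less than $d$ form a subspace of $\CC^n$. It contains $(Q_x(a_ix^q))_i$ for every $x$, and it does not contain $c_e$. Choose a linear form $\lambda$ that vanishes on this subspace and satisfies $\lambda(c_e)=1$. By \eqref{eq:G}, the function $F=\lambda(F_1,\ldots,F_n)$ is $o(|x|^e)$. However, Lemma~\ref{lem:holpart}\,(2) gives $F_i\in\mathcal A$ and $F_i^h=-c_{e,i}x^e$, so $F^h=-x^e$. This contradicts Lemma~\ref{lem:holpart}\,(1).
\end{proof}

\begin{remark}
Condition \eqref{eq:admissible} depends on the real geometry of the points $a_i$. For large $n$, the vectors of degree at most $d$ form a space of dimension $d+1$ if the points lie on a real line, $2d+1$ if they lie on a circle, and $(d+1)(d+2)/2$ if they are general.
\end{remark}

\section{Rigidity}\label{sec:rigid}

This section contains the proof of Theorem~\ref{th:rigid}. By Theorem~\ref{th:Ck}, its first statement is a consequence of the next result.

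\begin{prop}\label{prop:rigid}
If the roots of $C$ and $C'$ satisfy $(N_k)$ with $k\geq\kappa(C)$, there is a germ of biholomorphism sending $C$ onto $C'$.
\end{prop}

We interpolate the primitives of the $v_i$ by a holomorphic function, and then we integrate its Hamiltonian vector field. By Lemma~\ref{lem:monodromy}, we may assume that $\ord v_i>k$. For $\tau\in\CC$ with $|\tau|<2$, put
$$
y_i^\tau=y_i+\tau v_i,\qquad w_i(x)=\int_0^xv_i .
$$
We have $y_i^\tau-y_j^\tau=(y_i-y_j)(1+o(1))$ uniformly in $\tau$, and
\begin{equation}\label{eq:w}
\ord w_i>k+1,\qquad \ord(w_i-w_j)>k+q_{ij}.
\end{equation}

\subsection{Divided differences}
For a subset $J$ of $I=\{1,\ldots,n\}$ with at least two elements, let $w[J]$ be the divided difference of the values $w_i$ at the nodes $y_i^\tau$, for $i\in J$. Define
$$
b(J)=\max_{i\in J}\Big(\sum_{j\in J\setminus\{i\}}q_{ij}-\max_{j\in J\setminus\{i\}}q_{ij}\Big).
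$$
Note that $b(I)=\kappa(C)+1$.

\begin{lemma}\label{lem:divided}
We have $b(J)\leq b(I)-(n-|J|)$. Moreover $w[J]=o(|x|^{k-b(J)})$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
Assume that $|J|\geq3$, and let $q$ be the least of the $q_{ij}$ with $i,j\in J$. If we add a new number to a list of numbers, all of them at least $q$, then the sum minus the maximum increases by at least $q$. Hence
\begin{equation}\label{eq:b}
b(J\setminus\{l\})+q\leq b(J),\qquad l\in J.
\end{equation}
Since $q\geq1$, the first statement follows.

We prove the second one by induction on $|J|$. If $|J|=2$, then $b(J)=0$ and we apply \eqref{eq:w}. Otherwise, choose $i,j\in J$ with $q_{ij}=q$. Then
$$
w[J]=\frac{w[J\setminus\{j\}]-w[J\setminus\{i\}]}{y_i^\tau-y_j^\tau},
$$
and we conclude by \eqref{eq:b}.
\end{proof}

\subsection{The analytic equivalence}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $W(x,y,\tau)$ be the polynomial in $y$ of degree less than $n$ such that $W(x,y_i^\tau,\tau)=w_i$ for all $i$. Newton's formula gives
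$$
W=w_1+\sum_{l=1}^{n-1}w[J_l]\prod_{j=1}^{l}(y-y_j^\tau),\qquad J_l=\{1,\ldots,l+1\}.
$$
The monodromy permutes the pairs $(y_i^\tau,w_i)$, so the coefficients of $W$ are single-valued holomorphic functions of $(x,\tau)$ for $x\ne0$. By Lemma~\ref{lem:divided} and the hypothesis $k\geq\kappa(C)$, we have
$$
k-b(J_l)\geq n-l-2\geq-1.
$$
Hence the coefficients are $o(|x|^{-1})$, and $W$ extends holomorphically to $x=0$.

On the cone $|y|\leq|x|$, the term of index $l$ in Newton's formula is $o(|x|^{k-b(J_l)+l})$. This exponent is at least $n-2\geq1$ when $n\geq3$, and it is $k+1$ when $n=2$. Thus $W=o(|x|)$ on the cone, and $W$ has no constant or linear terms in $(x,y)$. It follows that the time-dependent holomorphic vector field
$$
\xi_\tau=-\frac{\partial W}{\partial y}\frac{\partial}{\partial x}+\frac{\partial W}{\partial x}\frac{\partial}{\partial y}
$$
vanishes at the origin. Its flow from $\tau=0$ to $\tau=1$ is a germ of biholomorphism of $(\CC^2,\mathbf 0)$.

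Differentiating $W(x,y_i^\tau,\tau)=w_i$ with respect to $x$, we find that
$$
\Big(\frac{\partial}{\partial\tau}+\xi_\tau\Big)\big(y-y_i^\tau(x)\big)=-v_i+\frac{\partial W}{\partial x}+\frac{\partial W}{\partial y}\,\frac{dy_i^\tau}{dx}=0
$$
along $y=y_i^\tau(x)$. Therefore the flow preserves the family of curves with roots $y_i^\tau$, and it sends $C$ onto $C'$.
\end{proof}

\subsection{Optimality for the curves $y^n=x^m$}
Let $C_0$ be the curve $y^n=x^m$, with $2\leq n\leq m$. Its roots are $a_ix^q$, where $q=m/n$ and the $a_i$ are the $n$-th roots of unity. Hence $\kappa=(n-2)q-1=m-1-2q$.

Assume that $1\leq k<\kappa$, which implies $n\geq3$. Consider the curve $C$ with roots
$$
z_i=a_ix^q+\frac{x^{m-2}}{a_ix^q}=a_ix^q+\bar a_i\,x^{m-2-q}.
$$
The vector $(\bar a_i)_i$ has degree one, and $m-2-q>k+q-1$. By Theorem~\ref{th:qh}, the curves $C$ and $C_0$ are $\cC^k$-equivalent.

Let us compare their Tjurina numbers. Let $D_n(y,s)=y^n-nsy^{n-2}+\cdots$ be the Dickson polynomial, defined by $D_n(u+s/u,s)=u^n+(s/u)^n$. Its monomials have the form $s^jy^{n-2j}$. An equation of $C$ is
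$$
f=D_n(y,x^{m-2})-x^m-x^{nm-2n-m}.
$$
Give weights $1$ and $q$ to $x$ and $y$. Then
$$
f=y^n-x^m-nx^{m-2}y^{n-2}+\cdots,
$$
where the third term has weight $m+(\kappa-1)>m$, and the omitted ones have weights $m+j(\kappa-1)$ with $j\geq2$.

The initial forms of $f_x$ and $f_y$ are a regular sequence, so the initial ideal of $(f_x,f_y)$ is $(x^{m-1},y^{n-1})$. The initial form of $mf-xf_x-qyf_y$ is $n(\kappa-1)x^{m-2}y^{n-2}$, which is not in that ideal. Thus $f\notin(f_x,f_y)$, and the Tjurina number of $C$ is smaller than its Milnor number $(n-1)(m-1)$. The latter is the Tjurina number of $C_0$. The proof of Theorem~\ref{th:rigid} is complete.

\begin{remark}\label{rk:notsharp}
In other classes a smaller $k$ may be enough. The characteristic $(4;6,7)$ gives $\kappa=2$, although all the branches with this characteristic are analytically equivalent \cite{Zar}.
\end{remark}

\section{Differential Values and Examples}\label{sec:examples}

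Let $C$ be a singular branch with primitive parametrization $\varphi$. For a holomorphic $1$-form $\omega$ with $\varphi^*\omega=\psi(t)dt$, put $\nu_C(\omega)=\ord_t\psi+1$. The set $\Lambda_C$ of the finite values of $\nu_C$ is the main discrete invariant in the analytic classification \cite{Zar,HH}. It is unchanged by conjugation, and it contains the nonzero elements of the semigroup $\Gamma$ of $C$.

\begin{prop}\label{prop:values}
If $C$ and $C'$ are $\cC^k$-equivalent branches with characteristic $(n;\beta_1,\ldots,\beta_g)$, then $\Lambda_C$ and $\Lambda_{C'}$ have the same elements in the interval $[0,kn+\beta_1]$.
\end{prop}

\begin{proof}
Choose coordinates in which $C$ is given by $(t^n,y(t))$ with $\ord_ty=\beta_1$. By Theorem~\ref{th:Ck} and Lemma~\ref{lem:monodromy}, we may assume that $C'$ is given by $(t^n,z(t))$, with $\ord_t(z-y)>r$ for $r=(k-1)n+\beta_1$. We show that such an inequality, for any $r\geq\beta_1$, implies that the two sets agree in $[0,r+n]$.

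Take $\omega=a\,dx+b\,dy$. If $b(\mathbf 0)\ne0$, then $\nu_C(b\,dy)=\beta_1$. This number is a minimal generator of $\Gamma$, so it differs from $\nu_C(a\,dx)$. Hence $\nu_C(\omega)\in\Gamma\setminus\{0\}\subset\Lambda_{C'}$. If $b(\mathbf 0)=0$, the pull-backs of $\omega$ by the two parametrizations differ by $O(t^{r+n})\,dt$. Thus $\nu_{C'}(\omega)=\nu_C(\omega)$ whenever $\nu_C(\omega)\leq r+n$. The roles of $C$ and $C'$ can be exchanged.
\end{proof}

Our first example shows that neither this interval nor condition $(N_k)$ can be improved.

\begin{example}\label{ex:N}
Fix $k$ and an odd integer $n\geq3$. Choose $m>n$ such that $n$ divides $2m+1$ and $kn+m+1<(n-1)m$. Consider the branches
$$
C_0:\ (t^n,\ t^m),\qquad C:\ (t^n,\ t^m+t^{(k-1)n+m+1}).
$$
The last exponent is congruent to $-m$ modulo $n$. Hence the roots of $C$ are $a_ix^q+\bar a_ix^{q+k-1+1/n}$, with $q=m/n$, and the two branches are $\cC^k$-equivalent by Theorem~\ref{th:qh}.

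We have $\nu_C(nx\,dy-my\,dx)=kn+m+1$. The least element of $\Gamma=\langle n,m\rangle$ that is congruent to this number modulo $n$ is $(n-1)m$. So $kn+m+1$ belongs to $\Lambda_C$ but not to $\Lambda_{C_0}=\Gamma\setminus\{0\}$. By the proof of Proposition~\ref{prop:values}, no holomorphic or antiholomorphic change of $C$ gives $\ord(v_i-v_j)>q_{ij}+k-1+1/n$ for all $i\neq j$. Since $n$ can be arbitrarily large, the constant $k-1$ in $(N_k)$ is optimal.
\end{example}

The second example shows that the strict inequality in $(S_k)$ cannot be relaxed.

\begin{example}\label{ex:S}
Fix $k$ and an integer $q\geq2$. For small $c\in\CC^n$, let $C_c$ be the curve with roots $a_ix^q+c_ix^{kq}$, where the $a_i$ are distinct. The curves $C_0$ and $C_c$ satisfy $\ord(v_i-v_j)\geq kq_{ij}$.

Suppose that they are $\cC^k$-equivalent. By Theorem~\ref{th:qh}, either $C_c$ or its conjugate is the image, under a biholomorphism $H$, of a curve defined by a $k$-admissible family. Up to order $kq$, the roots of this image depend holomorphically on the $kq$-jet of $H$ and on the coefficient vectors of the family with integer exponent at most $kq$. These vectors have degree less than $k$, so the total number $M$ of parameters is bounded in terms of $k$ and $q$ alone. If $n>M$, the possible values of $c$ form a set of measure zero. Hence, for large $n$, almost none of the curves $C_c$ is $\cC^k$-equivalent to $C_0$.
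\end{example}

\end{document}
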